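# A short proof of the characterisation of group algebras with only exceptional matrix components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corveleyn, Janssens and Temmerman characterise the group algebras whose matrix components are all exceptional in terms of cohomological dimension, discrete embeddings and Serre's goodness. We give a short proof that uses no congruence subgroup theorem, virtual specialness, 3-manifold theory, classification of finite subgroups of division algebras, or computer calculation. One implication of the printed statement is false. We give a counterexample and prove a corrected version.

## 1. Introduction

Let $G$ be a finite group and $F$ a number field with ring of integers $R$. For a primitive central idempotent $e$ of $FG$, write $FGe\cong M_n(D)$ with $D$ a division algebra. Let $\Gamma_e=\mathrm{SL}_1(RGe)$ be the group of units of $RGe$ of reduced norm one. We call $FGe$ a *matrix component* if $n\ge2$.

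Call $D$ *definite* if $D\otimes_{\mathbb Q}\mathbb R$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$. Thus $D$ is $\mathbb Q$, an imaginary quadratic field, or a definite quaternion algebra over $\mathbb Q$. The *exceptional matrix algebras* are the $M_2(D)$ with $D$ definite. A division algebra is *exceptional* if it is neither a field nor a totally definite quaternion algebra.

A group $\Gamma$ is *good* if $H^*(\widehat\Gamma,M)\to H^*(\Gamma,M)$ is an isomorphism for every finite module $M$. It has *property $\mathrm{Di}_m$* if $m$ is the least integer such that $\Gamma$ embeds discretely in $\mathrm{SL}_m(\mathbb C)$.

The main theorem of [CJT1], its Theorem A, concerns five conditions.

- **(i)** Every matrix component of $FG$ is exceptional.
- **(ii)** $[F:\mathbb Q]\le2$, and $\operatorname{vcd}\Gamma_e$ divides $4$ for every matrix component.
- **(iii)** $\mathrm{Fit}(G)$ has index at most $2$ and class at most $3$, and for every matrix component $\Gamma_e$ has $\mathrm{Di}_m$ with $m\mid4$.
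- **(iv)** $\mathcal U(RG)$ is good.
- **(v)** $\mathrm{SL}_1(RG)$ is good.

In [CJT1, §4.2], a discontinuous action on hyperbolic $5$-space $\mathbf H^5$ is offered as another form of $\mathrm{Di}_4$. The two notions differ, so we state that reading separately.

- **(iii′)** $\mathrm{Fit}(G)$ is as in (iii), and for every matrix component $\Gamma_e$ acts properly discontinuously by isometries on $\mathbf H^5$. A finite kernel is allowed.

**Theorem 1.**

(a) (ii) implies (i). If $FG$ has a matrix component, then (i) implies (ii).

(b) (i) implies (iii), and (i) is equivalent to (iii′).

(c) (iv) and (v) are equivalent. They hold if and only if (i) holds and $\Gamma_e$ is good for every exceptional division component. In particular, if there is no such component, then (i), (iv) and (v) are equivalent.

### Relation to the printed statement

The introduction of [CJT1] asserts that (i)–(v) are equivalent without further hypotheses. That assertion is false. Theorem 1 departs from it in three places.

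1. If $G=1$ and $F$ is cubic, then (i) holds and (ii) fails. The hypothesis in (a) is the one made in [CJT1, Theorem 4.1].

2. Condition (iii) does not imply (i). Take $F=\mathbb Q$ and $G=D_8\otimes D_8\le \mathrm{SL}_4(\mathbb Z)$, an extraspecial group of order $32$ and class $2$. Then $\mathbb QG\cong\mathbb Q^{16}\times M_4(\mathbb Q)$, so (i) fails. For the matrix component, $\Gamma_e$ is discrete in $\mathrm{SL}_4(\mathbb C)$. It contains $G$, which has no faithful representation of degree below $4$. So (iii) holds.

3. The implication (i)⇒(iv) is proved in [CJT1, §4.3] only when there is no exceptional division component, and is expected there to fail otherwise. For example, $\mathbb Q[Q_8\times C_7]$ satisfies (i), and one of its groups $\Gamma_e$ is an irreducible cocompact lattice in $\mathrm{SL}_2(\mathbb C)^3$. By [GJZ, Proposition 5.1], goodness of this lattice would refute Serre's congruence subgroup conjecture, which is open in this case [Ra]. We do not decide that question.

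### Previous proofs and what is new

The best previous proofs that we know are the following.

| Step | Previous proof | Proof here |
|---|---|---|
| (i)⇔(ii) | Lists of simple algebras of small vcd, and torsion in $\mathrm{GL}_2$ of cubic fields [CJT1, §4.1] | Two triangular subgroups (§3) |
| Fitting subgroup | [CJT2, Theorem A], building on [CJT1, §3], which uses the classifications of Amitsur and Eisele–Kiefer–Van Gelder, and GAP | Elementary character theory (§4) |
| (iv)⇒(i) | The congruence subgroup property, with [GJZ, Proposition 5.1] | Limits of elementary matrix identities (§5) |
| (i)⇒(iv) | Goodness of Bianchi groups [GJZ] and virtual specialness [BHW], as in [CdRZ, Theorem 1.5] | One explicit retraction (§6) |

The new contributions are these shorter proofs and the correction of (iii). Several ideas are borrowed.

- Commuting local subgroups, used in §5, appear in proofs that congruence kernels are central [PR, RR]. We need neither centrality nor finiteness of the kernel.
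- The passage to a right-angled reflection group in §6, and the idea of closing up cusps, are due to Agol, Long and Reid [ALR], following Scott.
- Proposition 6 is a special case of known retraction theorems [LR, BHW]. Our direct proof adapts the canonical completion of Haglund and Wise [HW].

## 2. Standard facts

Write $\Gamma\approx\Gamma'$ if the two groups have isomorphic subgroups of finite index. Throughout, $\mathcal O$ is an order in $D$ and $\delta=\dim_{\mathbb Q}D$. Besides textbook results named where they occur, we use the following four facts.

**(F1)** [JdR, §5.5]. The group $\Gamma_e$ is commensurable with $\mathrm{SL}_n(\mathcal O)$. It is finite if $FGe$ is a field or a totally definite quaternion algebra. For some $r$,
$$\mathrm{SL}_1(RG)\approx\prod_e\Gamma_e,\qquad \mathcal U(RG)\approx\mathbb Z^r\times\prod_e\Gamma_e .$$

**(F2)** [BS, §11]. Torsion-free subgroups of finite index in $\mathrm{SL}_n(\mathcal O)$ have finite classifying spaces. Their cohomological dimension is $\dim X-(n-1)$, where $X$ is the symmetric space of $\mathrm{SL}_n(D\otimes\mathbb R)$.

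**(F3)** [Se, I.2.6, exercises]. A group is good if and only if, for each subgroup $N$ of finite index, each prime $p$ and each $j\ge1$, every class in $H^j(N,\mathbb F_p)$ vanishes on some subgroup of finite index.

By (F3), goodness is invariant under $\approx$. It passes to retracts, by pulling classes back along the retraction. By the Künneth formula, it passes to finite products of groups that virtually have finite classifying spaces.

**(F4)** [Vi]. Let $L=\mathbb Z^9$ carry the form $-x_0^2+x_1^2+\dots+x_8^2$. Let $O^+(L)$ be the group of its automorphisms preserving $\mathbf H^8$. Then $O^+(L)$ is the reflection group of a simplex of finite volume, whose walls are orthogonal to
$$e_i-e_{i+1}\ (1\le i\le7),\qquad e_0+e_1+e_2+e_3,\qquad e_8 .$$

Put $x(a)=1+aE_{12}$ and $y(a)=1+aE_{21}$. The proof rests on the following dichotomy.

**If $D$ is definite,** the Hermitian matrices $Z=\begin{pmatrix}a&z\\ \bar z&b\end{pmatrix}$ over $D$ carry the rational quadratic form $q_D=z\bar z-ab$, of signature $(\delta+1,1)$. The action $Z\mapsto gZg^*$ is the classical $\mathbb Q$-isogeny $\mathrm{SL}_2(D)\to\mathrm{SO}(q_D)$, with kernel $\pm1$. Isogenies preserve arithmetic groups, so
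$$\mathrm{SL}_2(\mathcal O)\approx O(q_D,\mathbb Z).\tag{1}$$

**If $D$ is not definite,** it contains a number field $K$ that is neither $\mathbb Q$ nor imaginary quadratic. Any maximal subfield will do, unless $D$ is an indefinite quaternion algebra over $\mathbb Q$, and then $D$ contains a real quadratic field. By Dirichlet's theorem, $B=\mathcal O\cap K$ has a unit $u$ of infinite order. The group
$$\Sigma=x(\mathcal O)\rtimes\langle\operatorname{diag}(u,u^{-1})\rangle\le\mathrm{SL}_2(\mathcal O)$$
is poly-$\mathbb Z$ of Hirsch length $\delta+1$. It is not virtually abelian, since $u^{2k}\neq1$ for $k\ne0$.

## 3. Cohomological dimension and hyperbolic actions

*Proof of Theorem 1(a).* For an exceptional component $M_2(D)$ we have $X=\mathbf H^{\delta+1}$, so $\operatorname{vcd}\Gamma_e=\delta\in\{1,2,4\}$. Since $F$ lies in the centre of $D$, also $[F:\mathbb Q]\le2$.

Conversely, assume (ii), and let $M_n(D)$ be a matrix component. The cohomological dimension of a poly-$\mathbb Z$ group is its Hirsch length. The upper unitriangular subgroup therefore gives $\binom n2\delta\le4$. As $\operatorname{vcd}\mathrm{SL}_3(\mathbb Z)=3$, this forces $n=2$.

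Suppose $D$ is not definite. Then $\Sigma$ gives $\delta\le3$, so $D$ is a field. It equals $F(\chi)$ for an irreducible character $\chi$, and is Galois over $\mathbb Q$ because $[F:\mathbb Q]\le2$. Hence it is totally real of degree $2$ or $3$. Now (F2) gives $\operatorname{vcd}\Gamma_e=2\delta-1\in\{3,5\}$, a contradiction. ∎

**Lemma 2.** *A matrix component is exceptional if and only if $\Gamma_e$ acts properly discontinuously by isometries on $\mathbf H^5$.*

*Proof.* In the exceptional case, the isogeny gives such an action on $\mathbf H^{\delta+1}$, which extends to $\mathbf H^5$. Otherwise $\Gamma_e$ contains a subgroup of finite index in the integral Heisenberg group (if $n\ge3$) or in $\Sigma$ (if $n=2$). This subgroup is torsion-free, solvable and not virtually abelian. But discrete solvable groups of hyperbolic isometries are virtually abelian [Rat, §5.5]. ∎

## 4. The finite group

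**Proposition 3.** *Condition (i) implies (iii).*

*Proof.* **Step 1: $\mathbb QH$ satisfies (i) for every subquotient $H$ of $G$.**

A matrix component $M_n(D)$ of $\mathbb QH$ embeds, perhaps non-unitally, in a component of $FG$. That component has nonzero nilpotents, so it is $M_2(E)$ with $E$ definite. The algebra $M_2(E\otimes\mathbb R)$ has no three nonzero orthogonal idempotents, so neither has $M_n(D\otimes\mathbb R)$. Thus $n=2$ and $D\otimes\mathbb R$ is a division algebra.

**Step 2: if $A\rtimes Q$ is a subquotient of $G$ with $A$ abelian, then every $Q$-orbit on $A^*=\operatorname{Hom}(A,\mathbb C^\times)$ has size at most $2$.**

Let $\lambda\in A^*$ have stabiliser $Q_\lambda$ of index $k$. Extend $\lambda$ trivially over $Q_\lambda$ and induce. This gives an irreducible representation of $A\rtimes Q$ of degree $k$, whose $Q$-fixed space is a line. The rational idempotent $|Q|^{-1}\sum_{g\in Q}g$ thus acts with rank one. So the corresponding component is a $k\times k$ matrix algebra over a field, and $k\le2$ by Step 1.

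**Step 3: $G=A\rtimes T$, with $A$ abelian of odd order, $T$ a $2$-group, and $[T:C_T(A)]\le2$.**

Let $g$ of odd order normalise a $2$-subgroup $U$. By Step 2, $g$ acts trivially on $U/\Phi(U)$, and hence on $U$. Frobenius' normal complement theorem gives $G=A\rtimes T$ with $|A|$ odd and $T$ a $2$-group.

The character degrees of $A$ are odd, so by Step 1 $\mathbb QA$ is a product of division algebras. All its idempotents are then central, so all subgroups of $A$ are normal. By Dedekind's theorem, $A$ is abelian.

The group $T/C_T(A)$ acts faithfully on $A^*$ with orbits of size at most $2$, so it is elementary abelian. Decompose $A^*$ into simultaneous eigenspaces. The sum of one nonzero element from each nonzero eigenspace has trivial stabiliser. Hence $|T/C_T(A)|\le2$.

It follows that $A\times C_T(A)\le\mathrm{Fit}(G)$ has index at most $2$ in $G$. To bound the class of $\mathrm{Fit}(G)$, it suffices to bound that of $T$.

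**Step 4: $T$ has class at most $3$.**

A finite $2$-group in a division algebra has at most one involution, so it is cyclic or generalised quaternion. A finite $2$-group in $\mathrm{GL}_2(\mathbb Q)$ has order at most $8$. With Step 1, these facts show that:

- every irreducible complex representation of $T$ has degree at most $2$, or is symplectic of degree $4$;
- every absolutely irreducible real representation of $T$ has image of class at most $2$.

Let $\rho$ be irreducible of degree $2$ or $4$. Compose it with $U(2)\to SO(3)$ or $Sp(2)\to SO(5)$ to obtain a real representation $\theta$. Both maps have central kernel. In the second case $\Lambda^2\rho=1\oplus\theta_{\mathbb C}$. By Schur's lemma the invariant bilinear form of $\rho$ is unique up to scale, so $\theta$ fixes no nonzero vector.

Consider an irreducible summand of $\theta$ that is not absolutely irreducible. It has an invariant complex structure, and hence determinant one. If it had real dimension $4$, its complement in $\mathbb R^5$ would be fixed. So it has complex dimension one, and its image is abelian.

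Every summand of $\theta$ therefore has image of class at most $2$. So $\rho(T)$ has class at most $3$ for every irreducible $\rho$, and hence so has $T$.

**Step 5: the property $\mathrm{Di}_m$.**

Let $FGe=M_2(D)$. If $D$ is commutative, $\Gamma_e$ is a nontrivial discrete subgroup of $\mathrm{SL}_2(\mathbb C)$ and has $\mathrm{Di}_2$.

Otherwise $\Gamma_e$ is discrete in $\mathrm{SL}_2(\mathbb H)\le\mathrm{SL}_4(\mathbb C)$. Reduced norms in $M_2(\mathbb H)$ are non-negative, so $\Gamma_e$ contains $Ge$ and the central involution $-1$. An embedding in $\mathrm{SL}_3(\mathbb C)$ would put $Ge$ in the centraliser of an involution, which is $\mathrm{GL}_2(\mathbb C)$.

By Step 3, the image of $Ge$ in $\mathrm{PGL}_2(\mathbb C)$ would have a normal $2$-complement. This excludes $A_4$, $S_4$ and $A_5$, so the image would be cyclic or dihedral. Then $Ge$ would have an abelian subgroup of index at most $2$, whereas it has an irreducible character of degree $4$. So $\Gamma_e$ has $\mathrm{Di}_4$. ∎

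## 5. Non-exceptional matrix components are not good

**Proposition 4.** *If $n\ge2$ and $M_n(D)$ is not exceptional, then $\Gamma=\mathrm{SL}_n(\mathcal O)$ is not good.*

*Proof.* We find abelian subgroups of arbitrarily large rank in $\widehat\Gamma$. If $n\ge3$, put $B=\mathbb Z$. If $n=2$, take $B$ and $u$ as in §2. The elementary matrices define continuous homomorphisms from $\widehat B=B\otimes\widehat{\mathbb Z}$ to $\widehat\Gamma$. Let $\varepsilon_p\in\widehat{\mathbb Z}$ be $1$ at the prime $p$ and $0$ at all other primes.

**Claim.** For each prime $p$ there is $\beta_p\in\widehat B\setminus p\widehat B$ such that, for all primes $q\ne p$,
$$\varepsilon_q\beta_p=0\qquad\text{and}\qquad[x(\varepsilon_q),y(\beta_p)]=1 .$$

If $n\ge3$, take $\beta_p=\varepsilon_p$. The commutator relations between the matrices $x_{ij}(a)=1+aE_{ij}$ hold in $\widehat\Gamma$ by continuity. As $\varepsilon_p\varepsilon_q=0$, the element $x_{21}(\varepsilon_p)$ commutes with $x_{13}(\varepsilon_q)$ and $x_{32}(\varepsilon_q)$. It therefore commutes with their commutator $x_{12}(\varepsilon_q)$.

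If $n=2$, write $v=u^{k!}=1+ab$, where $a$ is a power of $p$ and $b\in B\setminus pB$. This is possible because $v\ne1$. Then
$$x(a)\,y(b)=y(bv^{-1})\,\operatorname{diag}(u,u^{-1})^{k!}\,x(av^{-1}).$$
Let $k\to\infty$ along a subsequence for which $a\to\alpha\in\widehat{\mathbb Z}$ and $b\to\beta_p\in\widehat B\setminus p\widehat B$. We have $v\to1$ in $\widehat B$, and the diagonal factor tends to $1$ in $\widehat\Gamma$. Hence $\alpha\beta_p=0$, and $x(\alpha)$ commutes with $y(\beta_p)$.

As a limit of powers of $p$, $\alpha$ is a unit at each $q\ne p$, so $\varepsilon_q\in\alpha\widehat{\mathbb Z}$. Since $x(\alpha)$ topologically generates $x(\alpha\widehat{\mathbb Z})$, the claim follows.

By the claim, the subgroups $J_p=\langle x(\varepsilon_p),y(\beta_p)\rangle$ commute with one another. Moreover $J_p$ reduces to the identity modulo every prime $q\ne p$.

Infinitely many primes split completely in a number field, so there are infinitely many $p>3$ for which $B/pB\subseteq\mathcal O/p\mathcal O$ is a product of copies of $\mathbb F_p$. For such $p$, some coordinate of $\beta_p$ modulo $p$ is nonzero. The reduction of $J_p$ modulo $p$ thus maps onto $\mathrm{SL}_2(\mathbb F_p)$, and has even order. Choose $g_p\in J_p$ whose reduction modulo $p$ has order $2$.

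Let $N$ be the principal congruence subgroup of level $3$. It is torsion-free by Minkowski's lemma, so $d=\operatorname{cd}N$ is finite. All the $g_p$ lie in $\widehat N$. If $\Gamma$ were good, then $\widehat N$ and its closed subgroups would have cohomological dimension at most $d$.

But any $d+1$ of the $g_p$ topologically generate an abelian group mapping onto $(\mathbb Z/2)^{d+1}$. Its Sylow pro-$2$ subgroup contains $\mathbb Z/2$ or $\mathbb Z_2^{d+1}$. Both have cohomological dimension greater than $d$. ∎

## 6. Exceptional matrix components are good

The first lemma is known (compare [Lo]). We include its proof.

**Lemma 5.** *A finitely generated right-angled Coxeter group $W$ is good.*

*Proof.* Induct on the size of the generating set $S$. If all generators commute, $W$ is finite. Otherwise choose non-commuting $s,t\in S$. Then $W=W_1*_{W_0}W_2$, where $W_1$, $W_2$, $W_0$ are generated by $S\setminus\{s\}$, $S\setminus\{t\}$, $S\setminus\{s,t\}$. For $U\le W$ put
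$$h^j(U)=\varinjlim_N H^j\big(U,\mathbb F_p^{\,W/N}\big),$$
where $N$ runs over the normal subgroups of finite index in $W$. By Shapiro's lemma, each term is a finite sum of copies of $H^j(U\cap N,\mathbb F_p)$, and the transition maps are restrictions, up to conjugation.

Each $W_i$ is a retract of $W$, so the groups $W_i\cap N$ are cofinal among its subgroups of finite index. By induction and (F3), $h^j(W_i)=0$ for $j\ge1$. The Mayer–Vietoris sequence gives $h^j(W)=0$ for $j\ge2$. Also $h^1(W)=0$, since a homomorphism vanishes on its kernel. Now apply (F3). ∎

From now on, $W\trianglelefteq O^+(L)$ is the group generated by the reflections in the vectors of $L$ of norm one. Inner products are integers, so two mirrors of $W$ can meet in $\mathbf H^8$ only at right angles.

The first eight vectors in (F4) are orthogonal to $3e_0+e_1+\dots+e_8$, which has norm $-1$. Their reflections therefore generate a finite group. The ninth reflection lies in $W$, so $W$ has finite index in $O^+(L)$.

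Thus a chamber $P$ of $W$ is a right-angled polyhedron made of finitely many simplices of finite volume. Its ideal vertices are rational and finite in number. The group $W$ is the right-angled Coxeter group on the finite set $S$ of reflections in the facets of $P$.

**Proposition 6.** *Let $V\subseteq L\otimes\mathbb Q$ have signature $(k,1)$ with $k\geq 2$. Its stabiliser $H$ in $W$ is a retract of a subgroup of finite index in $W$.*

*Proof.* We construct a $W$-set on which $H$ acts freely from the right with finitely many orbits.

We take all hyperbolic subspaces together with their points at infinity. Let $Y$ be the subspace defined by $V$, and let $M_s$ be the mirror of $s\in S$. After translating by $W$, assume that $Y$ meets $P$ in $\mathbf H^8$. The family $WY$ is locally finite in $\mathbf H^8$, because its members are cut out by lattice vectors of fixed positive norms.

For an ideal vertex $c$ of $P$, use the upper half-space model with $c=\infty$. Put $S_c=\{s\in S:c\in M_s\}$. These mirrors are vertical and bound a compact box in the horizontal space $\mathbb R^7$. So the translations in $\langle S_c\rangle$ form a lattice $\Lambda_c$. By local finiteness, only finitely many members of $WY$, modulo $\Lambda_c$, meet the horosphere at height one. Hence:

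$(*)$ The vertical members of $WY$ have finitely many directions, and the other members are hemispheres of bounded radius.

**Step 1: a labelled graph.** Join $w\in W$ to $sw$ by an edge labelled $s\in S$ whenever $wY$ meets $M_s$. The group $H$ acts on this graph by right multiplication. If $s$ and $t$ commute, then $s$ preserves $M_t$ and $t$ preserves $M_s$. This gives:

$(\square)$ There is at most one edge with each label at a vertex. Two edges at a vertex with commuting labels $s,t$ lie on a closed path labelled $stst$.

Let $\Omega$ be the component of $1$. A path from $1$ to $w$ corresponds to a gallery from $P$ to $w^{-1}P$ that crosses only mirrors meeting $Y$. So $w\in\Omega$ exactly when every mirror separating these two chambers meets $Y$. Since $P$ meets $Y$, we get $H\subseteq\Omega$, and hence $\Omega H=\Omega$. We also get:

$(**)$ For $w\in\Omega$ and $s\in S$, the subspace $wY$ does not lie strictly beyond $M_s$, as seen from $P$.

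**Step 2: the graph is finite modulo $H$, apart from the cusps.** Put $\Omega_c=\{w\in\Omega:c\in wY\}$. At each of its vertices all labels in $S_c$ occur, so $\langle S_c\rangle$ preserves $\Omega_c$. Call $w\in\Omega$ *peripheral* if it lies in exactly one $\Omega_c$ and its labels are exactly $S_c$. Otherwise call it a *core* vertex.

We claim that the core vertices give only finitely many subspaces $wY$. If not, local finiteness gives core vertices $w_i$ such that $w_iY$ shrinks to a point $\xi$ of the sphere at infinity. By $(**)$, $\xi$ lies in the closure of $P$, so it is an ideal vertex $c$.

For large $i$, the subspace $w_iY$ misses the other ideal vertices and the mirrors $M_s$ with $s\notin S_c$. Since $w_i$ is not peripheral, $c\notin w_iY$. By $(*)$, the $w_iY$ are then hemispheres of bounded radius moving off to infinity. They eventually lie strictly beyond a wall of the box, contradicting $(**)$.

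**Step 3: closing the cusps.** For $w\in\Omega_c$, let $\Lambda_{c,w}$ consist of the translations in $\Lambda_c$ orthogonal to $wY$. Both $\Lambda_c$ and the horizontal direction of $wY$ are rational in the rational Euclidean space $c^\perp/c$. So $\Lambda_{c,w}$ is a lattice in the orthogonal complement of that direction.

Fix $m\geq1$ and define an equivalence relation on $\Omega_c$ by
$$w\sim_c\tau w\qquad(\tau\in m\Lambda_{c,w}).$$
It is preserved by $\langle S_c\rangle$ on the left and by $H$ on the right. The subspaces $wY$ and $\tau wY$ are at Euclidean distance $|\tau|$. By Step 2, we can choose $m$ so that, for every $c$, each $\sim_c$-class has at most one core vertex.

Let $\Omega'$ be the quotient of the labelled graph $\Omega$ by all these relations. Edges with the same label and endpoints are identified. A peripheral vertex lies in only one $\Omega_c$. So each vertex of $\Omega'$ is one of the following:

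- a single $\sim_c$-class of peripheral vertices;
- one core vertex together with its $\sim_c$-classes.

Represent each class by its core vertex if it has one, and arbitrarily otherwise. Every edge at the class comes from an edge at its representative $w$. Indeed, an edge at a peripheral vertex $w'\sim_cw$ has a label $s\in S_c$, and $sw'\sim_csw$. Hence $\Omega'$ satisfies $(\square)$.

The group $H$ acts freely on $\Omega'$. If $h$ fixes a class with a core vertex, it fixes that vertex, so $h=1$. If it fixes any other class, then $wh=\tau w$ with $\tau\in m\Lambda_{c,w}$. This gives $\tau wY=wY$, so $\tau$ and $h$ are trivial.

The set $\Omega'/H$ is finite. Cosets $wH$ correspond to subspaces $wY$, so Step 2 deals with the core. By $(*)$, every $w\in\Omega_c$ is $\sim_c$-equivalent to a vertex whose subspace meets a fixed compact subset of $\mathbf H^8$. There are only finitely many such subspaces.

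**Step 4: the retraction.** Let $s\in S$ act on $\Omega'$ by moving each vertex along its $s$-edge, and fixing it if there is none. Then $s^2$ acts trivially.

Let $s,t$ commute. If both labels occur at a vertex, or neither does, the two actions commute there by $(\square)$. If only $s$ occurs, then by $(\square)$ the label $t$ is also absent at the other end of the $s$-edge, and again they commute. We obtain an action $*$ of $W$ that commutes with $H$.

Let $o$ be the class of $1$. The subgroup $W'=\{g\in W:g*o\in oH\}$ has finite index. The rule $g*o=o\,r(g)$ defines a homomorphism $r:W'\to H$. For $h\in H$, following a path in $\Omega$ from $1$ to $h$ gives $h*o=oh$. Thus $H\le W'$ and $r$ is a retraction. ∎

**Corollary 7.** *If $D$ is definite, then $\mathrm{SL}_2(\mathcal O)$ is good.*

*Proof.* Over $\mathbb Q$, the form $q_D$ is the sum of $\langle-1,1\rangle$ and a positive definite diagonal form of rank $\delta\le4$. By Hasse–Minkowski, a positive definite rational form of rank at least $4$ represents every positive rational. Applying this in ranks $7,6,5,4$ embeds the diagonal form in the sum of seven squares.

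So $q_D$ is the form of a subspace $V\subseteq L\otimes\mathbb Q$. The group $O(L\cap V^\perp)$ is finite, and a congruence subgroup of $O(L\cap V)$ extends to $L$ by the identity on $V^\perp$. Hence the stabiliser $H$ of $V$ in $W$ satisfies $H\approx O(q_D,\mathbb Z)$. By Lemma 5 and Proposition 6, $H$ is good. Now apply (1). ∎

## 7. End of the proof of Theorem 1

Part (a) was proved in §3. Part (b) follows from Proposition 3 and Lemma 2.

For (c), note that $\mathbb Z$ and finite groups are good, and that direct factors are retracts. By (F1)–(F3), each of (iv) and (v) therefore holds exactly when every $\Gamma_e$ is good.

For a matrix component, Proposition 4 and Corollary 7 show that $\Gamma_e$ is good exactly when the component is exceptional. For a non-exceptional division component, $\Gamma_e$ is finite. Only the exceptional division components remain, and (c) follows. ∎
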